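\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title{On the hidden regularity of market demand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a function of $n$ prices that satisfies Walras' law. Sonnenschein asked whether $X$ is the market demand of utility maximizing consumers with fixed incomes. First, we solve this problem in every H\"older class $C^r$ with $r>1$ not an integer. For $n\geq 3$ the answer is negative, even locally, and there is exactly one obstruction: the antisymmetric part of the Jacobian of $X$, integrated over income, gains a full derivative in prices. If it does, then $n$ consumers suffice on any compact set of prices, and their consumption can be chosen positive near any price at which $X$ is positive.

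Second, we drop the differentiability of the individual demands and determine the H\"older exponent above which Walras' law is the only local restriction. For $n\geq3$ it equals $2$ for economies with bounded income effects, and $1$ for arbitrary economies.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec-intro}

The theorem of Sonnenschein, Mantel and Debreu \cite{So73a,Ma74,De74} characterizes the aggregate \emph{excess} demand of an exchange economy on a compact set of positive prices by continuity, homogeneity and Walras' law. No other trace of utility maximization survives aggregation, provided that there are as many consumers as goods.

Much less is known if the consumers are given fixed incomes $w_i>0$ instead of endowments. Normalize $\sum_i w_i=1$, and write $w_ix^i(p)$ for the bundle that consumer $i$ chooses at prices $p\in P:=\bR^n_{>0}$. The \emph{market demand}
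\[(\star)\qquad\qquad X(p)=\sum_i w_i\,x^i(p)\]
satisfies Walras' law $p\cdot X(p)=1$. Sonnenschein \cite{So73b} raised the converse problem, see also \cite{SS82,CE99}: \emph{Which functions $X$ can be written in the form $(\star)$? Is there, at least locally, any restriction besides Walras' law?} Positive results have been obtained for
\begin{itemize}
\item the value and the first derivatives of $X$ at \emph{one price}, \cite{So73b,Di77,Ma77},
\item \emph{finite sets of prices}, \cite{An82}, and
\item \emph{real analytic} $X$ on a small neighborhood of a given price, \cite{CE99}.
\end{itemize}
The last result, due to Chiappori and Ekeland, is the closest to ours. It needs only $n$ consumers. Its proof uses the Cartan--K\"ahler theorem, which ties it to analytic germs, see also \cite{Ek}. We will see that in finite differentiability a new restriction appears, and that it is the only one.

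\subsection*{Finite economies and a gain of regularity.}
We take the last good as num\'eraire and use the coordinates
\[q=(p_1/p_n,\dots,p_{n-1}/p_n),\qquad t=1/p_n\]
on $P$. Thus $q$ is the vector of relative prices and $t$ is total income in units of the num\'eraire. By Walras' law, $X$ is determined by $A(q,t):=(X_1,\dots,X_{n-1})$. If $X$ is of class $C^1$, we write $\partial_j=\partial/\partial q_j$ and set
\[R_{jk}(q,t):=\int_1^t\bigl(\partial_jA_k-\partial_kA_j\bigr)(q,\tau)\,d\tau,\qquad 1\leq j,k\leq n-1.\]
For a general $X$ of class $C^r$, the matrix $R$ is only of class $C^{r-1}$. Consumers and economies are defined in Section~\ref{ssec-notation}.

\begin{thm}[Characterization of market demand, Section~\ref{ssec-proof-main}]\label{thm-main}
Let $n\geq2$, let $r>1$ be a real number which is not an integer, and let $X:P\to\bR^n$ satisfy Walras' law. Then the following are equivalent.
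\begin{enumerate}
\item\label{it-local} Near every price, $X$ is the market demand of finitely many consumers whose demand functions are of class $C^r$.
\item\label{it-cond} Both $X$ and $R$ are of class $C^r$.
\item\label{it-global} For any compact set $K\subset P$ and any incomes $w_1,\dots,w_n>0$ with sum one, $X$ is, near $K$, the market demand of $n$ consumers with these incomes, with demand functions of class $C^r$, and with strictly concave, strictly increasing utility functions on $\bR^n$.
\end{enumerate}
If these conditions hold and all components of $X(p_0)$ are positive, then for $K=\{p_0\}$ the consumers in~(\ref{it-global}) can be chosen to consume positive amounts of all goods.
\end{thm}

The number $n$ in Item~(\ref{it-global}) cannot be lowered, and on large compact sets negative consumption cannot be avoided, see Remarks~\ref{rem-number} and~\ref{rem-positive}. To see that the condition on $R$ is a genuine restriction, let $n\geq3$ and perturb the Cobb--Douglas demand by a function $\omega:\bR_{>0}\to(-1,1)$ as follows:
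\begin{equation}\label{eqn-example}
X^\omega(p):=\frac1n\Bigl(\frac{1+\omega(p_2/p_n)}{p_1},\,\frac1{p_2},\dots,\frac1{p_{n-1}},\,\frac{1-\omega(p_2/p_n)}{p_n}\Bigr).
\end{equation}

\begin{cor}[Disaggregation costs exactly one derivative, Section~\ref{ssec-proof-main}]\label{cor-loss}
Let $r$ be as above. Any $X$ of class $C^{r+1}$ that satisfies Walras' law has the properties listed in Theorem~\ref{thm-main}. The function $X^\omega$ has them if and only if $\omega$ is of class $C^{r+1}$.
\end{cor}

\subsection*{Rough consumers and large economies.}
Can the obstruction be removed by admitting consumers whose demand is not differentiable, or infinitely many consumers? It cannot, as long as their income effects are bounded. This assumption is automatic if consumption is non-negative and no good is inferior.

\begin{thm}[Gain of regularity under bounded income effects, Section~\ref{ssec-bv}]\label{thm-bv}
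Let $X$ be the market demand of an economy with bounded income effects on a set $O\times J$, where $O$ is an open set of relative prices and $J$ is an open interval of incomes. Let $\zeta\in C^\infty_c(J)$ and $\bar A(q):=\int\zeta(t)A(q,t)\,dt$. Then the distributions $\partial_j\bar A_k-\partial_k\bar A_j$ are functions of locally bounded variation on $O$. If $X$ is locally Lipschitz, then so are these functions.
\end{thm}

With unbounded income effects the situation is different. Let us say that a class of economies \emph{realizes $C^r$} if every $X:P\to\bR^n_{>0}$ of class $C^r$ that satisfies Walras' law is, near every price, the market demand of an economy in this class with non-negative consumption.

\begin{thm}[The two thresholds, Section~\ref{ssec-proof-thresholds}]\label{thm-thresholds}
Let $n\geq3$.
\begin{enumerate}
\item\label{it-two} Economies with bounded income effects realize $C^r$ for $r>2$, and do not realize $C^r$ for $r<2$.
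\item\label{it-one} Arbitrary economies, possibly with a continuum of consumers, realize $C^r$ for $r>1$, and do not realize $C^r$ for $r<1$.
\end{enumerate}
In each of the two negative statements there is a single explicit counterexample, which fails on every open set of prices.
\end{thm}

We do not decide the endpoint cases of Theorem~\ref{thm-thresholds}, nor whether finitely many consumers suffice in Item~(\ref{it-one}). For integers $r\geq1$ we prove only that Item~(\ref{it-local}) of Theorem~\ref{thm-main} implies Item~(\ref{it-cond}).

\subsection*{Relation to other techniques.}
Equation $(\star)$ is a first order system for the indirect utility functions, and the obvious iteration loses a derivative. We avoid this loss by the device that G\"unther \cite{Gu89} introduced for isometric embeddings. That large trades help to secure convexity is familiar from Mantel's work on excess demand \cite{Ma76}. The oscillating consumers in the proof of Theorem~\ref{thm-thresholds}(\ref{it-one}) are modelled on the twists of Nash \cite{Na54}, and the negative half of that item is a local form of Hildenbrand's law of demand \cite{Hi83}.

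\subsection{Outline of the paper.}
Section~\ref{sec-consumers} fixes notation and translates between utility maximization and differential equations. The necessary conditions are proved in Section~\ref{sec-gain}. Section~\ref{sec-decomposition} contains the construction of the $n$ consumers and the proof of Theorem~\ref{thm-main}. Arbitrary economies are treated in Section~\ref{sec-large}.

\section{Consumers and demand functions}\label{sec-consumers}

\subsection{Notation}\label{ssec-notation}

\subsubsection{Consumers and economies}
We identify a price $p$ with its coordinates $z=(q,t)\in\bR^n_{>0}$. For a bundle $y=(y',y_n)\in\bR^{n-1}\times\bR$, the budget constraint $p\cdot y\leq1$ becomes $q\cdot y'+y_n\leq t$. If it holds, we say that $y$ is affordable at $z$.

\begin{defn}[Consumers]\label{defn-consumer}
A \emph{consumer} on an open set $\Omega\subset P$ consists of a set $Y\subset\bR^n$, a utility function $u:Y\to\bR$ and a continuous \emph{demand function} $x:\Omega\to Y$ such that $p\cdot x(p)=1$ and $x(p)$ is the unique maximizer of $u$ among the bundles in $Y$ that are affordable at $p$. We call $a:=(x_1,\dots,x_{n-1})$ the \emph{reduced demand}.
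\end{defn}

The bundle $x(z)=(a(z),\,t-q\cdot a(z))$ has the cost
\[\gamma_z(\tilde q):=t+(\tilde q-q)\cdot a(z)\]
at the relative prices $\tilde q$. So it is affordable at $\tilde z=(\tilde q,\tilde t)$ if and only if $\gamma_z(\tilde q)\leq\tilde t$.

\begin{defn}[Economies]\label{defn-economy}
An \emph{economy} on $\Omega$ is a family of consumers, indexed by a probability space $(\mathcal I,\pi)$, whose demands $x^i(p)$ are jointly measurable, and bounded on compact subsets of $\Omega$ uniformly in $i$. Its \emph{market demand} is $X=\int x^i\,d\pi(i)$. The economy has \emph{bounded income effects} if the maps $t\mapsto a^i(q,t)$ are locally Lipschitz, locally uniformly in $q$ and uniformly in $i$.
\end{defn}

A consumer with income $w$ and utility $u(\,\cdot\,/w)$ demands $wx$. Hence a finite space $\mathcal I$ with masses $w_i$ gives back $(\star)$. If consumption is non-negative, then Walras' law implies the uniform bound on the demands. If moreover all components of $x$ are non-decreasing in $t$, then it implies $0\leq q_j\bigl(a_j(q,t')-a_j(q,t)\bigr)\leq t'-t$ for $t<t'$, so that income effects are bounded.

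\subsubsection{Derivatives and H\"older spaces}
The symbols $\nabla$ and $\dv$ refer to the variables $q$ only. The derivative $D$ and the Laplacian $\Delta$ refer to all $n$ variables. A function is of class $C^\rho$ if its derivatives up to order $\lfloor\rho\rfloor$ are continuous and locally H\"older of exponent $\rho-\lfloor\rho\rfloor$. We write $C^\rho_b$ for the corresponding Banach space on $\bR^n$, with uniform bounds, and $\|\cdot\|_\rho$ for its norm.

\begin{fact}[H\"older spaces, \cite{GT01,Tr83}]\label{fact-holder}
Let $\rho>0$ be a real number which is not an integer.
\begin{enumerate}
\item\label{it-schauder} The operator $T:=(1-\Delta)^{-1}$ is bounded from $C^\rho_b$ to $C^{\rho+2}_b$. If $f$ is of class $C^\rho$, then $\Delta F=f$ has local solutions of class $C^{\rho+2}$.
\item\label{it-lp} Any $f\in C^\rho_b$ is a sum $\sum_{j\geq0}f_j$ of smooth functions with $|D^kf_j|\leq C_k2^{j(k-\rho)}$ for all $k\geq0$. Conversely, any such sum belongs to $C^\rho_b$.
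\end{enumerate}
\end{fact}

\subsection{From demand to expenditure}
The following construction is classical, compare \cite{HU71}. We include a proof because Definition~\ref{defn-consumer} makes no assumption on $u$.

\begin{lem}[Expenditure function]\label{lem-expenditure}
Let $O$ be the open ball of radius $\varrho$ about $q_0$, let $J$ be a compact interval, and let $a$ be the reduced demand of a consumer on a neighborhood of $\bar O\times J$. Suppose that $|a|\leq M$ on $\bar O\times J$, and that $[s-M\varrho,s+M\varrho]$ lies in the interior of $J$. Then there is a concave $C^1$ function $e(\,\cdot\,,s)$ on $O$ with
\[e(q_0,s)=s,\qquad \nabla e(q,s)=a\bigl(q,e(q,s)\bigr).\]
\end{lem}

\begin{proof}
Let $Z$ be the set of all $z\in\bar O\times J$ with $u(x(z))\geq u(x(q_0,s))$, and put $e(q):=\inf_{z\in Z}\gamma_z(q)$. This function is concave and $M$-Lipschitz. We have $e(q_0)=s$, since $(q_0,s)\in Z$ and the maximizer at $(q_0,s)$ is unique. In particular $e(q)$ lies in the interior of $J$ for $q\in O$.

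If $t\in J$ and $t>e(q)$, then some $x(z)$ with $z\in Z$ is affordable at $(q,t)$. Hence $(q,t)\in Z$ and $e\leq\gamma_{(q,t)}$. Letting $t$ decrease to $e(q)$, we see that $a(q,e(q))$ is a supergradient of $e$ at $q$. As it depends continuously on $q$, it is the gradient.
\end{proof}

If $a$ is of class $C^1$, then $e$ is of class $C^2$ in $q$, and its Hessian is the \emph{Slutsky matrix}
\begin{equation}\label{eqn-slutsky}
S_{jk}:=\partial_ja_k+a_j\,\partial_ta_k .
\end{equation}
Thus $S$ is symmetric and negative semidefinite.

\subsection{From indirect utility to consumers}
For a $C^2$ function $V(q,t)$ with $\partial_tV>0$ we put
\[a_V:=-\nabla V/\partial_tV .\]
We call $V$ \emph{admissible} on a set if the Slutsky matrix $S$ of $a_V$ is negative definite there. The kernel of $DV$ consists of the vectors $v=(\eta,a_V\cdot\eta)$, and $D^2V(v,v)=-\partial_tV\,\eta^{\top}S\eta$. So $V$ is admissible if and only if $D^2V$ is positive definite on $\ker DV$.

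We will often replace $t$ by a new coordinate $s=V_0(q,t)$, where $V_0$ is smooth and $\partial_tV_0>0$. If $V(q,t)=U(q,s)$, then the chain rule gives
\begin{equation}\label{eqn-change}
a_V=a_{V_0}-\frac1{\partial_tV_0}\cdot\frac{\nabla U}{\partial_sU}.
\end{equation}
Here and below, the gradient of a function of $(q,s)$ is taken with $s$ fixed.

The utility function in the next lemma is that of Afriat \cite{Af67}, with the modification of Matzkin and Richter \cite{MR91}.

\begin{lem}[Construction of utility functions]\label{lem-utility}
Let $K\subset\bR^n_{>0}$ be compact and convex in the coordinates $(q,t)$, and let $V$ be admissible near $K$. Then $a_V$ is, on the interior of $K$, the reduced demand of a consumer with a strictly concave, strictly increasing utility function on $\bR^n$.
\end{lem}

\begin{proof}
Replacing $V$ by $\exp(\lambda V)$ with $\lambda$ large does not change $a_V$. We may therefore assume that $D^2V$ is positive definite on $K$. Define $x(z)$ and $\gamma_z$ from $a_V$, and put $\mu:=\partial_tV$. For $z,\tilde z\in K$ write
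\[h=|\tilde z-z|,\qquad d=V(z)-V(\tilde z),\qquad \theta=\mu(\tilde z)/\mu(z).\]
Since $DV(z)(\tilde z-z)=-\mu(z)\bigl(\gamma_z(\tilde q)-\tilde t\bigr)$, there are constants $c,C>0$ with
\begin{equation}\label{eqn-convex}
d+2ch^2\leq\mu(z)\bigl(\gamma_z(\tilde q)-\tilde t\bigr),\qquad (1+Ch)^{-1}\leq\theta\leq1+Ch .
\end{equation}

\begin{claim}\label{claim-afriat}
For large $\Lambda$ we have $(1-e^{-\Lambda d})/\Lambda\leq\theta(d+ch^2)$ for all $z,\tilde z\in K$.
\end{claim}

\begin{proof}[Proof of the claim]
The left hand side is at most $d/(1+\Lambda d/2)$ if $d\geq0$, and at most $d(1+\Lambda|d|/2)$ if $d\leq0$. If $\Lambda|d|\geq2Ch$, it is therefore at most $\theta d$. Otherwise it is at most $d\leq\theta d+Ch|d|\leq\theta d+2C^2h^2/\Lambda$. This suffices, as $\theta$ is bounded away from zero.
\end{proof}

Put $f:=-e^{-\Lambda V}/\Lambda$. Multiplying the inequality of the claim by $e^{-\Lambda V(\tilde z)}$ and using \eqref{eqn-convex}, we find $c'>0$ with
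\begin{equation}\label{eqn-afriat}
f(z)\leq f(\tilde z)+\partial_tf(\tilde z)\bigl(\gamma_z(\tilde q)-\tilde t\bigr)-c'h^2 .
\end{equation}
Let $\psi(y):=\sqrt{1+|y|^2}-1$ and, for small $\delta>0$,
\[u(y):=\min_{\tilde z\in K}\Bigl(f(\tilde z)+\partial_tf(\tilde z)\,(\tilde q\cdot y'+y_n-\tilde t)-\delta\,\psi\bigl(y-x(\tilde z)\bigr)\Bigr).\]
Each function under the minimum is strictly concave, and strictly increasing because $|D\psi|<1$. The minimum is attained, so $u$ has the same properties. Since $x$ is Lipschitz on $K$ and $\psi(y)\leq|y|^2/2$, Inequality~\eqref{eqn-afriat} gives $u(x(z))=f(z)$. If $y$ is affordable at $z$, then the choice $\tilde z=z$ gives $u(y)\leq f(z)-\delta\psi(y-x(z))$. Hence $x(z)$ is the unique maximizer.
\end{proof}

\section{The gain of regularity}\label{sec-gain}

For a $C^1$ map $a$ put $W_{jk}:=a_k\partial_ta_j-a_j\partial_ta_k$. The symmetry of the Slutsky matrix \eqref{eqn-slutsky} says that
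\begin{equation}\label{eqn-symmetry}
\partial_ja_k-\partial_ka_j=W_{jk}.
\end{equation}
Everything in this section rests on the following identity, which holds for any $C^2$ map $a$ by the product rule:
\begin{equation}\label{eqn-identity}
\partial_lW_{jk}=\partial_t\bigl(a_k\partial_la_j-a_j\partial_la_k\bigr)+2\bigl(\partial_la_k\,\partial_ta_j-\partial_la_j\,\partial_ta_k\bigr).
\end{equation}
All second derivatives on the right hand side disappear upon integration over $t$.

\subsection{Differentiable consumers}

\begin{prop}\label{prop-necessary}
Let $r\geq1$ be any real number. If $X$ is, near every price, the market demand of finitely many consumers with demand functions of class $C^r$, then $X$ and $R$ are of class $C^r$.
\end{prop}

\begin{proof}
The statement about $X$ is clear. Let $a$ be of class $C^r$ on a box $O\times J$, let $t_0\in J$, and put $\Phi(q,t):=\int_{t_0}^tW_{jk}(q,\tau)\,d\tau$. Then
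\[\partial_l\Phi=\Bigl[a_k\partial_la_j-a_j\partial_la_k\Bigr]_{t_0}^{t}+2\int_{t_0}^t\bigl(\partial_la_k\,\partial_ta_j-\partial_la_j\,\partial_ta_k\bigr)\,d\tau .\]
Indeed, for smooth $a$ this follows from \eqref{eqn-identity}. In general we approximate $a$ locally in $C^1$ by smooth maps, and observe that both $\Phi$ and the right hand side converge locally uniformly. The right hand side is of class $C^{r-1}$, and so is $\partial_t\Phi=W_{jk}$. Hence $\Phi$ is of class $C^r$.

Summing over the consumers and using \eqref{eqn-symmetry}, we see that every price has a box neighborhood on which $\int_{t_0}^t(\partial_jA_k-\partial_kA_j)\,d\tau$ is of class $C^r$. Finitely many such boxes cover the segment from $(q,1)$ to $(q,t)$. So $R_{jk}$ is of class $C^r$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-bv}}\label{ssec-bv}
The statement is local near a point $q_0\in O$. Choose $\eta\in C_c^\infty(J)$ with $\eta\geq0$ and $\eta=1$ on $\supp\zeta$. Choose compact intervals $J_1,J_2,J_3\subset J$, each contained in the interior of the next, with $\supp\eta\subset J_1$. Let $M\geq1$ be a common bound for $|a^i|$ and for the Lipschitz constants of $a^i$ in $t$, over $J_3$ and a closed ball about $q_0$. We replace $O$ by a concentric ball of radius $\varrho$, so small that $2M\varrho$ is less than the distance between any two endpoints of these intervals.

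\begin{claim}\label{claim-inequality}
There is a constant $C$, depending only on $M$ and $\zeta$, such that the reduced demand $a$ of every consumer of the economy satisfies
\begin{equation}\label{eqn-linear}
\pm\,\partial_l\Bigl(\partial_j\!\int\zeta a_k\,dt-\partial_k\!\int\zeta a_j\,dt\Bigr)\ \leq\ C\Bigl(2M^2\!\int\eta\,dt-\dv\!\int\eta\,a\,dt\Bigr)
\end{equation}
in the sense of distributions on $O$.
\end{claim}

\begin{proof}[Proof of the claim]
Suppose first that $a$ is any smooth map with $|a|,|\partial_ta|\leq M$ whose Slutsky matrix $S$ is symmetric and negative semidefinite. The operator norm of $S$ is at most $-\tr S$, so \eqref{eqn-slutsky} gives
\[|\nabla a|\leq-\tr S+M^2\leq2M^2-\dv a .\]
By \eqref{eqn-symmetry}, \eqref{eqn-identity} and an integration by parts, the left hand side of \eqref{eqn-linear} equals
\[\pm\int\Bigl(2\zeta\,(\partial_la_k\,\partial_ta_j-\partial_la_j\,\partial_ta_k)-\zeta'\,(a_k\partial_la_j-a_j\partial_la_k)\Bigr)dt .\]
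This is at most $C\int\eta\,|\nabla a|\,dt$, and \eqref{eqn-linear} follows.

In general, let $e$ be the function on $O\times J_2$ given by Lemma~\ref{lem-expenditure}. For $s'<s$ the difference $d=e(\,\cdot\,,s)-e(\,\cdot\,,s')$ satisfies $|\nabla d|\leq M|d|$ and $d(q_0)=s-s'$. By Gronwall's lemma,
\[\exp(-M\varrho)\leq d/(s-s')\leq\exp(M\varrho).\]
In particular $e$ and $\nabla e$ are jointly continuous. Let $e^\delta$ be the convolution of $e$, in all variables, with a non-negative mollifier of radius $\delta$. It is concave in $q$ and satisfies
\[|\nabla e^\delta|\leq M,\qquad\partial_se^\delta>0,\qquad|\nabla\partial_se^\delta|\leq M\partial_se^\delta .\]
Fix an open set $O'\Subset O$. For small $\delta$ and $q\in O'$ the range of $e^\delta(q,\cdot\,)$ contains $J_1$, because $|e(q,s)-s|\leq M\varrho$. So $a^\delta(q,e^\delta(q,s)):=\nabla e^\delta(q,s)$ defines a smooth map on $O'\times J_1$. We have $|a^\delta|,|\partial_ta^\delta|\leq M$, and the Slutsky matrix of $a^\delta$ is $\nabla^2e^\delta$. Hence $a^\delta$ satisfies \eqref{eqn-linear}. Finally, at the point $(q,e^\delta(q,s))$ we have
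\[|a^\delta-a|\leq|\nabla e^\delta-\nabla e|+M|e^\delta-e| .\]
Thus $a^\delta\to a$ uniformly on $O'\times J_1$, and \eqref{eqn-linear} passes to the limit.
\end{proof}

Both sides of \eqref{eqn-linear} are affine in $a$. Integrating over the consumers, we obtain the same inequality for $A$. Adding the versions with the two signs shows that its right hand side is a non-negative distribution, and hence a Radon measure. So all first derivatives of $\partial_j\bar A_k-\partial_k\bar A_j$ are Radon measures. If $X$ is locally Lipschitz, then the right hand side is a locally bounded function, and so are these derivatives.\qed

\section{Decomposition into $n$ consumers}\label{sec-decomposition}

Throughout this section $r>1$ is not an integer, and incomes $w_1,\dots,w_n>0$ with sum one are fixed.

\subsection{Preparation: split maps}

\begin{defn}
A map $A$ from an open subset of $\bR^n$ to $\bR^{n-1}$ is \emph{split} if locally $A=\partial_tF+\nabla G$, with a vector valued function $F$ and a scalar function $G$ of class $C^{r+1}$.
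\end{defn}

\begin{lem}[Properties of split maps]\label{lem-split}
The following hold.
\begin{enumerate}
\item\label{it-split-smooth} Any map of class $C^{r+1}$ is split.
\item\label{it-split-change} Split maps remain split after multiplication by a smooth function, and after a smooth change of coordinates $s=V_0(q,t)$.
\item\label{it-split-global} Near any compact set, a split map equals $\partial_tF+\nabla G$ with $F,G\in C^{r+1}_b$.
\item\label{it-split-R} If $A$ and $R$ are of class $C^r$, then $A$ is split.
\end{enumerate}
\end{lem}

\begin{proof}
For Item~(\ref{it-split-smooth}) take a primitive in $t$. If $f$ is smooth, then
\begin{equation}\label{eqn-product}
f\,(\partial_tF+\nabla G)=\partial_t(fF)+\nabla(fG)-\bigl(F\,\partial_tf+G\,\nabla f\bigr),
\end{equation}
and the last bracket is of class $C^{r+1}$. In the coordinates $(q,s)$ the operators $\partial_t$ and $\nabla$ become $(\partial_tV_0)\partial_s$ and $\nabla+(\nabla V_0)\partial_s$. The smooth coefficients can be moved under $\partial_s$ in the same way. This proves Item~(\ref{it-split-change}).

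A partition of unity and \eqref{eqn-product} give $A=\partial_tF+\nabla G+H$ near a compact set, with compactly supported $F,G,H$ of class $C^{r+1}$. Adding to $F$ a primitive of $H$ in $t$, multiplied by a cut-off function, proves Item~(\ref{it-split-global}).

For Item~(\ref{it-split-R}) observe that, as distributions,
\[\Delta A_k=\partial_t\Bigl(\partial_tA_k+\sum_j\partial_jR_{jk}\Bigr)+\partial_k\dv A .\]
Thus $\Delta A=\partial_tf+\nabla g$ with $f,g$ of class $C^{r-1}$. By Fact~\ref{fact-holder}(\ref{it-schauder}) we can solve $\Delta F=f$ and $\Delta G=g$ locally in $C^{r+1}$. Then $A-\partial_tF-\nabla G$ is harmonic, hence smooth, and Item~(\ref{it-split-smooth}) applies.
\end{proof}

\subsection{Preparation: a perturbation problem}
Fix affinely independent vectors $c^1,\dots,c^n\in\bR^{n-1}$ with $\sum_iw_ic^i=0$. The linear map
\[\Pi:\bR^n\to\bR\times\bR^{n-1},\qquad\Pi(\phi^1,\dots,\phi^n)=\Bigl(\sum_iw_i\phi^i,\ \sum_iw_i\phi^ic^i\Bigr)\]
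is then invertible. Fix $r'$ with $\lfloor r\rfloor<r'<r$. For $0<\delta\leq1$ we use on $C_b^{r\pm1}$ the equivalent norms
\[\|f\|_\pm:=\|f\|_{r'\pm1}+\delta\,\|f\|_{r\pm1}.\]
The Leibniz rule gives $\|fg\|_{r-1}\leq C(\|f\|_{r'-1}\|g\|_{r-1}+\|f\|_{r-1}\|g\|_{r'-1})$. Consequently
\begin{equation}\label{eqn-algebra}
\|fg\|_-\leq C\,\|f\|_-\|g\|_-
\end{equation}
with a constant independent of $\delta$. In this subsection the coordinates on $\bR^n$ are called $(q,s)$.

\begin{prop}\label{prop-perturbation}
For any $L>0$ there are $d_0,C>0$ with the following property. Let $\varepsilon,\delta\in(0,1]$, and let $F,G\in C_b^{r+1}$ satisfy $d:=\|G\|_++\varepsilon\|F\|_+\leq d_0$. Then there is $\phi=(\phi^1,\dots,\phi^n)\in C^{r+1}_b$ with $|\partial_s\phi^i|\leq1/2$,
\begin{equation}\label{eqn-pde}
\sum_iw_i\,\frac{\varepsilon^{-1}c^i-\nabla\phi^i}{1+\partial_s\phi^i}=\partial_sF+\nabla G\qquad\text{on }\{|s|<L\},
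\end{equation}
and $\|\phi+\Pi^{-1}(G,\varepsilon F)\|_+\leq Cd^2$.
\end{prop}

\begin{proof}
All constants in this proof are independent of $\varepsilon$ and $\delta$. For $v=(\xi,\sigma)\in\bR^{n-1}\times\bR$ put
\[g(\sigma):=\frac\sigma{1+\sigma},\qquad N^i(v):=g(\sigma)\,(\sigma c^i+\varepsilon\xi).\]
Then $(c^i-\varepsilon\xi)/(1+\sigma)=c^i-\sigma c^i-\varepsilon\xi+N^i(v)$. After multiplication by $\varepsilon$, Equation~\eqref{eqn-pde} therefore reads
\begin{equation}\label{eqn-pde-two}
\partial_s\Bigl(\sum_iw_i\phi^ic^i+\varepsilon F\Bigr)+\varepsilon\nabla\Bigl(\sum_iw_i\phi^i+G\Bigr)=\sum_iw_iN^i(D\phi^i).
\end{equation}
The right hand side is only of class $C^r$. The point is that it is split, with good estimates.

\begin{claim}\label{claim-guenther}
On a ball of fixed radius about $0$ in $(C_b^{r+1},\|\cdot\|_+)$ there is a map $\mathcal N=(\mathcal G,\mathcal F)$ with values in $C_b^{r+1}$ such that $\mathcal N(0)=0$,
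\[\|\mathcal N(\phi)-\mathcal N(\tilde\phi)\|_+\leq C\bigl(\|\phi\|_++\|\tilde\phi\|_+\bigr)\|\phi-\tilde\phi\|_+,\]
and $\sum_iw_iN^i(D\phi^i)=\partial_s\mathcal F(\phi)+\varepsilon\nabla\mathcal G(\phi)$ on $\{|s|<L\}$.
\end{claim}

\begin{proof}[Proof of the claim]
As in \cite{Gu89}, we apply the Laplacian to the nonlinear term. Drop the index $i$, and let $j,k,l$ run over all $n$ variables. For smooth $\phi$ the chain rule gives
\begin{align*}
\Delta\bigl(N(D\phi)\bigr)&=\sum_lD_l\bigl(N_{v_l}(D\phi)\,\Delta\phi\bigr)+Q,\\
Q&:=\sum_{j,k,l}N_{v_jv_l}(D\phi)\bigl(D_{jk}\phi\,D_{kl}\phi-D_{jl}\phi\,D_{kk}\phi\bigr).
\end{align*}
By approximation this remains true for $\phi$ of class $C^2$, as an identity of distributions. The derivative of $N$ with respect to $\xi$ is the scalar matrix $\varepsilon g(\sigma)\,\mathrm{Id}$. Hence
\[\Delta N=\varepsilon\nabla\bigl(g(\partial_s\phi)\,\Delta\phi\bigr)+\partial_s\bigl(N_\sigma\,\Delta\phi\bigr)+Q,\]
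where $N$ and $N_\sigma$ are evaluated at $D\phi$. Choose $\chi\in C_c^\infty(\bR)$ with $\chi=1$ on $[-L,L]$, and let $(If)(q,s):=\chi(s)\int_0^sf(q,s')\,ds'$. The operator $I$ is bounded on each $C_b^\rho$, and $\partial_sIf=f$ for $|s|<L$. Since $N=T(N-\Delta N)$ and $T$ commutes with derivatives, the required identity holds with
\begin{align*}
\mathcal G(\phi)&:=-\sum_iw_i\,T\bigl(g(\partial_s\phi^i)\,\Delta\phi^i\bigr),\\
\mathcal F(\phi)&:=\sum_iw_i\Bigl(IT\bigl(N^i-Q^i\bigr)-T\bigl(N^i_\sigma\,\Delta\phi^i\bigr)\Bigr).
\end{align*}
Each argument of $T$ is a power series in $(D\phi^i,D^2\phi^i)$ without constant and linear terms. These series converge near zero and their coefficients are affine in $\varepsilon$. By \eqref{eqn-algebra} they satisfy the asserted estimate with $\|\cdot\|_-$ on the left hand side. Fact~\ref{fact-holder}(\ref{it-schauder}) gives $\|Tf\|_+\leq C\|f\|_-$, and the claim follows.
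\end{proof}

By the claim, \eqref{eqn-pde-two} holds on $\{|s|<L\}$ as soon as
\[\phi=\Pi^{-1}\bigl(\mathcal N(\phi)-(G,\varepsilon F)\bigr).\]
If $d_0$ is small, the right hand side is a contraction of the closed ball of radius $2\|\Pi^{-1}(G,\varepsilon F)\|_+$. Its fixed point has all the required properties.
\end{proof}

\subsection{Compact sets of prices}
In the next two proofs we choose a smooth function $V_0$ with $\partial_tV_0>0$, use $s=V_0(q,t)$ as a coordinate, and look for indirect utilities of the form
\begin{equation}\label{eqn-ansatz}
V^i:=V_0-\varepsilon^{-1}c^i\cdot q+\phi^i(q,V_0).
\end{equation}
By \eqref{eqn-change}, the equation $\sum_iw_ia_{V^i}=A$ says that the left hand side of \eqref{eqn-pde} equals
\begin{equation}\label{eqn-B}
B:=\partial_tV_0\cdot(A-a_{V_0}).
\end{equation}
If $A$ is split, then $B$ is split in the coordinates $(q,s)$ by Lemma~\ref{lem-split}.

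\begin{prop}\label{prop-global}
Let $A$ be split near a compact set $K$. Then there are functions $V^1,\dots,V^n$ of class $C^{r+1}$, admissible near $K$, with $\sum_iw_ia_{V^i}=A$ near $K$.
\end{prop}

\begin{proof}
Take $V_0=\exp(t+|q|^2/2)$, which has positive definite Hessian, and $L>\max_KV_0$. By Lemma~\ref{lem-split}(\ref{it-split-global}) we have $B=\partial_sF+\nabla G$ near $K$, with $F,G\in C_b^{r+1}$.

The number $d$ of Proposition~\ref{prop-perturbation} can be made arbitrarily small, in three steps. First, let $G'$ be a mollification of $G$ and replace $(F,G)$ by $(F+I\nabla G',\,G-G')$, with $I$ as in the proof of Claim~\ref{claim-guenther}. This does not change $\partial_sF+\nabla G$ near $K$. Since $r'<r$, it makes $\|G\|_{r'+1}$ as small as we wish. Second, choose $\delta$ such that $\delta\|G\|_{r+1}$ is small. Third, choose $\varepsilon$ such that $\varepsilon\|F\|_+$ is small.

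We obtain solutions $\phi$ of \eqref{eqn-pde} with arbitrarily small $C^2$ norm. The large term $\varepsilon^{-1}c^i\cdot q$ in \eqref{eqn-ansatz} contributes neither to $\partial_tV^i$ nor to $D^2V^i$. Hence $\partial_tV^i>0$, and $D^2V^i$ is positive definite near $K$.
\end{proof}

\subsection{Positive consumption}

\begin{prop}\label{prop-local}
Let $X$ satisfy Walras' law near $z_0$, let $A$ be split there, and suppose that all components of $X(z_0)$ are positive. Then, near $z_0$, $X$ is the market demand of $n$ consumers as in Theorem~\ref{thm-main}(\ref{it-global}) whose demands have positive components.
\end{prop}

\begin{proof}
Put $A_0:=A(z_0)$. We take the vectors $c^i$ so short that the bundles with reduced demand $A_0+c^i$ at $z_0$ have positive components, and we take $\varepsilon=\delta=1$. By Lemma~\ref{lem-utility} it suffices to find $V^i$ of class $C^{r+1}$ with $\sum_iw_ia_{V^i}=A$ near $z_0$, such that $D^2V^i(z_0)$ is positive definite and $a_{V^i}(z_0)$ is close to $A_0+c^i$. These conditions are invariant under translation, so we move $z_0$ to the origin.

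For a parameter $\Lambda>0$ let
\[\tau:=t-A_0\cdot q+|q|^2/2,\qquad V_0:=(e^{\Lambda\tau}-1)/\Lambda .\]
Then $a_{V_0}=A_0-q$ and $B=e^{\Lambda\tau}(A-A_0+q)$. We have $B(0)=0$, and $ds=d\tau$ at the origin. Hence $DB(0)$, taken in the coordinates $(q,s)$, is independent of $\Lambda$.

Write $B=\partial_sF+\nabla G$. Let $G_2$ be the Taylor polynomial of $G$ of order two at the origin. We subtract $G_2$ from $G$, add $\int_0^s\nabla G_2\,ds'$ to $F$, and then subtract $F(q,0)$ from $F$. Now the $2$-jet of $G$ and the $1$-jet of $F$ vanish at the origin, $\nabla^2F(0)=0$, and $D\partial_sF(0)=DB(0)$. Therefore the quadratic forms
\[(\beta^1,\dots,\beta^n):=-\Pi^{-1}\bigl(0,D^2F(0)\bigr)\]
are independent of $\Lambda$ and vanish on the hyperplane $d\tau=0$. We fix $\Lambda$ so large that all forms
\begin{equation}\label{eqn-forms}
|dq|^2+\Lambda\,d\tau^2+\beta^i
\end{equation}
are positive definite.

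Let $\chi\in C_c^\infty(\bR^n)$ equal one on the unit ball. As $\ell\to0$, the functions $F_\ell(y):=\chi(y)F(\ell y)/\ell$ and $G_\ell(y):=\chi(y)G(\ell y)/\ell$ have norm $O(\ell)$ in $C_b^{r+1}$. Apply Proposition~\ref{prop-perturbation} to them, with $L=1$, and call the solution $\phi_\ell$. Then $\phi(y):=\ell\,\phi_\ell(y/\ell)$ solves \eqref{eqn-pde} near the origin, with right hand side $B$. The estimate in the proposition gives
\[D\phi^i(0)=O(\ell^2),\qquad D^2\phi^i(0)=\beta^i+O(\ell).\]
Define $V^i$ by \eqref{eqn-ansatz}. As $\ell\to0$, the Hessian $D^2V^i(0)$ tends to \eqref{eqn-forms}, and $a_{V^i}(0)$ tends to $A_0+c^i$. So any small $\ell$ will do.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main} and Corollary~\ref{cor-loss}}\label{ssec-proof-main}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Item~(\ref{it-global}) trivially implies Item~(\ref{it-local}), which implies Item~(\ref{it-cond}) by Proposition~\ref{prop-necessary}. Assume Item~(\ref{it-cond}). Then $A$ is split by Lemma~\ref{lem-split}(\ref{it-split-R}). In the coordinates $(q,t)$, any compact set of prices lies in the interior of a compact box in $\bR^n_{>0}$. Proposition~\ref{prop-global} and Lemma~\ref{lem-utility}, applied to this box, give Item~(\ref{it-global}). The last assertion is Proposition~\ref{prop-local}.
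\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-loss}]
If $X$ is of class $C^{r+1}$, then $R$ is of class $C^r$. Conversely, suppose that $X^\omega$ satisfies Item~(\ref{it-cond}) of Theorem~\ref{thm-main}. Then $\omega$ is of class $C^r$, and so is
\[R_{21}(q,t)=\frac{t^2-1}{2nq_1}\,\omega'(q_2).\]
Hence $\omega$ is of class $C^{r+1}$.
\end{proof}

\begin{rem}[Number of consumers, compare \cite{Di77}]\label{rem-number}
Consider fewer than $n$ consumers with $C^1$ demand. At any price there is a vector $\eta\neq0$ such that $a^i\cdot\eta$ is independent of $i$, and hence equal to $A\cdot\eta$. Then
\[\sum_{j,k}\eta_j\eta_k\bigl(\partial_jA_k+A_j\partial_tA_k\bigr)=\sum_iw_i\,\eta^\top S^i\eta\leq0 .\]
This fails for $A(q,t)=q$.
\end{rem}

\section{On arbitrary economies}\label{sec-large}

\subsection{A restriction of first order}
The following variant of Hildenbrand's theorem \cite{Hi83} needs no bound on income effects.

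\begin{prop}\label{prop-law}
In the notation of Theorem~\ref{thm-bv}, let $X$ be the market demand of any economy on $O\times J$ with $|a^i|\leq M$, and let $\zeta\geq0$. Then, for $q\in O$ and small $h>0$, locally uniformly in $q$,
\[\bar A_1(q+h\mathbf e_1)-\bar A_1(q)\leq M^2\|\zeta'\|_{L^1}\,h ,\]
where $\mathbf e_1$ is the first unit vector.
\end{prop}

\begin{proof}
It suffices to treat one consumer. Let $|v|\leq M$, $z=(q,t)$ and $\tilde z=(q+h\mathbf e_1,t+vh)$. Suppose that $a_1(z)\leq v<a_1(\tilde z)$. Then $x(z)$ is affordable at $\tilde z$, and the different bundle $x(\tilde z)$ is affordable at $z$. This contradicts the uniqueness of the maximizers. So $a_1(\tilde z)>v$ implies $a_1(z)>v$. Using $a_1+M=\int_{-M}^M\mathbf 1_{\{a_1>v\}}\,dv$, we find
\begin{align*}
\int\zeta(t)\bigl(a_1(q+h\mathbf e_1,t)+M\bigr)\,dt&\leq\int_{-M}^M\int\zeta(t+vh)\,\mathbf 1_{\{a_1(q,t)>v\}}\,dt\,dv\\
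&\leq\int\zeta(t)\bigl(a_1(q,t)+M\bigr)\,dt+M^2\|\zeta'\|_{L^1}\,h .\qedhere
\end{align*}
\end{proof}

\begin{rem}\label{rem-positive}
If consumption is non-negative and $O\times J$ is relatively compact in $P$, then $M$ can be chosen independently of the economy. Rapidly oscillating smooth functions violate the resulting inequality. This is why Theorem~\ref{thm-main} asserts positive consumption only locally. That non-negativity restricts market demand globally is well known, see \cite{SS82}.
\end{rem}

\subsection{Oscillating consumers}
We now use a continuum of consumers to reduce exponent $1+\alpha$ to exponent $2+\alpha$. The part of $X$ that varies at scale $\ell$ is assigned to a small group whose demand oscillates in income at scale $\ell^2$.

\begin{prop}\label{prop-continuum}
Let $0<\alpha<1$. Let $X$ be of class $C^{1+\alpha}$ and satisfy Walras' law near $z_0$, and suppose that all components of $X(z_0)$ are positive. Then, near $z_0$, $X$ is the market demand of an economy with positive consumption.
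\end{prop}

\begin{proof}
As before we move $z_0$ to the origin and put $A_0:=A(0)$. We use the coordinate $s=V_0:=t-A_0\cdot q+|q|^2/2$, so that $\partial_tV_0=1$ and $a_{V_0}=A_0-q$. Choose $B\in C_b^{1+\alpha}$ which equals $A-a_{V_0}$ near the origin. By Fact~\ref{fact-holder}(\ref{it-lp}),
\[B=\sum_{j\geq0}B_j,\qquad|D^kB_j|\leq C_k\,\ell_j^{1+\alpha-k},\qquad\ell_j:=2^{-j},\]
with constants $C_k>0$.

\emph{The groups.} Let $\delta>0$ be small. Fix $j$ and $\nu\in\{1,\dots,n-1\}$, write $\ell=\ell_j$, and let $B_{j,\nu}$ be the $\nu$-th component of $B_j$. Define a positive function $\beta(q,s)$ by
\begin{equation}\label{eqn-beta}
(1-\beta^2)^{-1/2}-1=y,\qquad y:=\delta\bigl(2C_0+\ell^{-1-\alpha}B_{j,\nu}\bigr)\in[C_0\delta,3C_0\delta].
\end{equation}
Explicitly $\beta=\sqrt{y(2+y)}/(1+y)$. Hence $|D^k\beta|\leq C_k'\sqrt\delta\,\ell^{-k}$, with constants independent of $j$ and $\delta$. For $\vartheta\in[0,2\pi)$ consider the indirect utility
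\[U:=s+\ell^2\beta\sin\Theta,\qquad\Theta:=s/\ell^2+q_\nu/\ell+\vartheta .\]
By \eqref{eqn-change} its reduced demand is $A_0-q+b$, where
\[b=-\frac{\nabla U}{\partial_sU}=-\frac{\ell\beta\cos\Theta\;\mathbf e_\nu+\ell^2\sin\Theta\;\nabla\beta}{1+\beta\cos\Theta+\ell^2\,\partial_s\beta\,\sin\Theta}.\]
We read off that $|b|\leq C\sqrt\delta\,\ell$, $|\nabla b|\leq C\sqrt\delta$ and $|\partial_sb|\leq C\sqrt\delta/\ell$. In the coordinates $(q,s)$ the Slutsky matrix is
\[-\mathrm{Id}+\nabla b+b\otimes\partial_sb=-\mathrm{Id}+O(\sqrt\delta).\]
We fix $\delta$ so small that $\partial_sU>0$ and $U$ is admissible, for all $j$, $\nu$ and $\vartheta$. By Lemma~\ref{lem-utility}, all these functions define consumers on one fixed neighborhood of $z_0$. If this neighborhood is small and $j\geq j_0$ with $j_0$ large, then their demands are uniformly close to $X(z_0)$, and hence positive.

\emph{The mean demand of a group.} Let $\langle\,\cdot\,\rangle$ denote the mean over $\vartheta$. The function $\Gamma(y):=((1-y)^{-1/2}-1)/y$ is analytic near zero, and
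\[\Bigl\langle\frac{(\cos\Theta,\ \sin\Theta)}{1+u_1\cos\Theta+u_2\sin\Theta}\Bigr\rangle=-\Gamma(u_1^2+u_2^2)\,(u_1,u_2)\qquad\text{for }u_1^2+u_2^2<1.\]
Indeed, a rotation reduces this to the case $u_2=0$, where it follows from $\langle(1+u_1\cos\Theta)^{-1}\rangle=(1-u_1^2)^{-1/2}$. Consequently
\[\langle b\rangle=\Gamma\bigl(\beta^2+\ell^4(\partial_s\beta)^2\bigr)\bigl(\ell\beta^2\,\mathbf e_\nu+\ell^4\,\partial_s\beta\,\nabla\beta\bigr)=\ell\,\beta^2\,\Gamma(\beta^2)\,\mathbf e_\nu+E_{j,\nu},\]
where $|D^kE_{j,\nu}|\leq C_k''\,\ell^{2-k}$. We give the group $(j,\nu)$ the mass $m_j:=\ell_j^\alpha/\delta$, distributed uniformly over $\vartheta$. By \eqref{eqn-beta},
\begin{equation}\label{eqn-group}
m_j\langle b\rangle=\bigl(B_{j,\nu}+2C_0\ell_j^{1+\alpha}\bigr)\mathbf e_\nu+m_jE_{j,\nu}.
\end{equation}

\emph{The remainder.} Take the groups with $j\geq j_0$. Their total mass $m$ tends to zero as $j_0\to\infty$. By \eqref{eqn-group} their total reduced demand is
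\[A':=m\,a_{V_0}+\sum_{j\geq j_0}B_j+\text{const}+\sum_{j\geq j_0}\sum_\nu m_jE_{j,\nu}.\]
The $k$-th derivatives of the terms in the last sum are $O(\ell_j^{2+\alpha-k})$. So this sum is of class $C^{2+\alpha}$ by Fact~\ref{fact-holder}(\ref{it-lp}). Since $A-\sum_{j\geq j_0}B_j$ is smooth near the origin, the map $A'':=(A-A')/(1-m)$ is of class $C^{2+\alpha}$ there. It is therefore split for $r=1+\alpha$. Moreover $A'(0)=O(m)$, so $A''(0)$ is close to $A_0$ if $j_0$ is large. Proposition~\ref{prop-local} provides $n$ consumers with positive consumption whose reduced market demand is $A''$. We add them to the economy with total mass $1-m$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-thresholds}}\label{ssec-proof-thresholds}
If $r>2$, we apply Corollary~\ref{cor-loss} with an exponent in $(1,r-1]$ which is not an integer. The last assertion of Theorem~\ref{thm-main} yields $n$ consumers with positive $C^1$ demand, and their income effects are bounded. The positive half of Item~(\ref{it-one}) is Proposition~\ref{prop-continuum}.

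For the negative statements let
\[\omega(y):=\sum_{k\geq1}4^{-k}\sin(2^ky),\qquad\omega'(y)=\sum_{k\geq1}2^{-k}\cos(2^ky).\]
By Fact~\ref{fact-holder}(\ref{it-lp}), $\omega$ is of class $C^r$ for all $r<2$. By a theorem of Hardy \cite{Ha16}, $\omega'$ has a finite derivative at no point. In what follows $\zeta\geq0$ is not identically zero.

The function $X^\omega$ of \eqref{eqn-example} is positive and of class $C^r$ for all $r<2$. On any box of prices, $\partial_2\bar A_1-\partial_1\bar A_2$ is a positive multiple of $\omega'(q_2)/q_1$, which is Lipschitz on no open set. By Theorem~\ref{thm-bv}, there is no open set on which $X^\omega$ is the market demand of an economy with bounded income effects.

Now replace $\omega(p_2/p_n)$ in \eqref{eqn-example} by $\frac12\omega'(p_1/p_n)$. The resulting function is positive, satisfies Walras' law, and is of class $C^r$ for all $r<1$. Here $\bar A_1$ is a positive multiple of $(2+\omega'(q_1))/q_1$. If this function were a market demand on some open set, then by Proposition~\ref{prop-law} $\bar A_1$ would be, on some interval, the sum of a linear and a monotone function of $q_1$. It would thus be differentiable almost everywhere on that interval, in contradiction to Hardy's theorem.\qed

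\end{document}
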